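\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=(\alph*),leftmargin=*}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lema}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{setting}[theo]{Setting}
\newtheorem{example}[theo]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Sk}{\operatorname{Sk}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\can}{\mathrm{can}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
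\title[Simultaneous minimal models]{Simultaneous minimal models\\ for degenerations with smooth discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a family of projective manifolds over the complement of a smooth curve in a surface, and assume that the fibers have good minimal models. Each point of the curve gives a one-parameter degeneration. We prove that a relative dlt minimal model restricts to a dlt model of \emph{every} one of these degenerations, always with the same dual complex and the same multiplicities. It follows that over any base with normal crossings boundary, the essential skeleton of the degeneration along an arc depends only on the boundary stratum and the contact orders of the arc. It also follows that $\mu$-constant families of isolated hypersurface singularities have dlt modifications of constant combinatorial type. The proof rests on a maximum principle for fiber integrals of pluricanonical forms, whose constant tends to one.
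\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

A principle going back to Zariski \cite{Zar} is that a family should be equisingular wherever its discriminant is. For degenerations of curves this is a theorem. By work of de Jong and Oort \cite{dJO}, see also \cite{Moc,Cau}, a smooth family of curves of genus at least two over the complement of a normal crossings divisor has a stable model after extracting roots of the boundary equations. The dual graph of the stable fiber is then constant along each boundary stratum. Consequently, the metric graph attached to an arc in the base is determined by the stratum and the contact orders of the arc, cf.\ \cite{ACP}. In this article we prove the corresponding constancy statement in every dimension. We first fix the terminology; details are given in Section \ref{sec:prelim}.

\begin{setting}\label{set:main}
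Let $B$ be a smooth affine complex surface with \'etale coordinates $s,t$, whose only common zero is a point $o$. We shrink $B$ around $o$ whenever needed, and put $B^\circ=\{t\neq 0\}$. Let $f\colon X\to B^\circ$ be a smooth projective morphism with connected fibers of dimension $n\geq 1$. Let $\Delta$ be a $\Q$-divisor on $X$, possibly zero, with coefficients in $(0,1)$, whose support has simple normal crossings (snc) relative to $f$.
\end{setting}

For each value of $s$ we get a degeneration as $t\rightarrow 0$. In higher dimension, the place of the stable model is taken by a \emph{good dlt model} $h\colon Z\to B$, see Definition \ref{def:model}. It is a relative minimal model whose boundary contains the reduced divisor $E=\{t=0\}$, and it exists as soon as the fibers of $(X,\Delta)$ have good minimal models. This covers fibers of general type and Calabi--Yau fibers. The place of the dual graph is taken by the \emph{essential skeleton} \cite{MN,NX}, which is the dual complex of such a model.

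The question is whether these objects can jump at a special value of $s$, given that no new singular fibers appear for $t\neq 0$. Bertini's theorem excludes a jump at a general value only. Hodge theory \cite{Sch,Ste} shows that the rational cohomology of the dual complex of an snc model never jumps. It does not control, for instance, the number of components of the stable limit. For curves one uses that the locus where a node persists is a divisor in the deformation space, and this has no counterpart for stable varieties of higher dimension. Our main result shows that nevertheless there is no jump.

\begin{theo}\label{theo:main}
In Setting \ref{set:main}, let $h\colon Z\to B$ be any good dlt model, and let $F=\ddiv(s)$ on $Z$. After shrinking $B$ around $o$, the following hold.
\begin{enumerate}
\item\label{item:dlt} \emph{Simultaneous model.} The pair $(Z,\Delta+E+F)$ is dlt. In particular, $F$ is normal, $E|_F$ is reduced, and $(F,\Delta|_F+E|_F)$ is dlt.
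\item\label{item:complex} \emph{Constant dual complex.} Every stratum of $E$ dominates the curve $\{t=0\}$. For $c$ close to $0$, specialization identifies the dual complex of $E|_{\{s=c\}}$ with the dual complex of $E|_F$, preserving the multiplicities of $t$ along the components.
\end{enumerate}
\end{theo}

Now let $S$ be a smooth variety, let $D\subseteq S$ be an snc divisor, and put $U=S\setminus D$. By an \emph{arc} we mean a holomorphic germ $\gamma\colon(\C,0)\to S$ given by algebraic functions, such that $\gamma(t)\in U$ for $t\neq 0$. Its \emph{type} consists of the connected open stratum of $D$ containing $\gamma(0)$, and of the orders of contact of $\gamma$ with the components of $D$. For a family over $U$, we denote by $X_\gamma$ its pullback to $\C(\!(t)\!)$.

\begin{theo}\label{theo:arcs}
Let $X\to U$ be a smooth projective morphism whose fibers are connected and have good minimal models. Let $\gamma$, $\gamma'$ be arcs of the same type.
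\begin{enumerate}
\item\label{item:Sk} \emph{Essential skeleton.} There is a homeomorphism $\Sk(X_\gamma)\cong\Sk(X_{\gamma'})$ preserving the piecewise integral affine structures.
\item\label{item:stable} \emph{Stable limit.} If the fibers are of general type, then the stable limits along $\gamma$ and $\gamma'$ have the same number of irreducible components, with the same canonical volumes.
\end{enumerate}
\end{theo}

The local form of our question is the problem of simultaneous resolution for $\mu$-constant families, cf.\ \cite{Tei}. Simultaneous embedded resolutions exist for plane curves \cite{Zar} and for Newton non-degenerate families \cite{LMS}. For surfaces there are numerical criteria \cite{Lau,Oku}. In every dimension, the log canonical threshold \cite{Var} and the multiplicity \cite{FdBP} are constant in such families. Theorem \ref{theo:main} solves the version of the problem in which log resolutions are replaced by their minimal models. By a \emph{dlt modification} of a germ $\phi\colon(\C^{n+1},0)\to(\C,0)$ we mean a projective modification $V\to(\C^{n+1},0)$, isomorphic away from $0$, such that the reduced preimage $\Lambda$ of $\{\phi=0\}$ makes $(V,\Lambda)$ dlt, and $K_V+\Lambda$ is relatively nef.

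\begin{cor}\label{cor:mu}
Let $(\phi_c)_{c\in C}$ be an algebraic family of polynomials over a smooth curve $C$, with $\phi_c(0)=0$, having an isolated critical point of constant Milnor number at $0$. Then locally on $C$, the germs $\phi_c$ have dlt modifications whose exceptional divisors have the same dual complex, the same multiplicities and the same discrepancies.
\end{cor}

We now describe the proof of Theorem \ref{theo:main}. A section of $m(K_Z+\Delta+E)$ gives an $m$-canonical form $\sigma$ on each fiber of $f$, hence a function
\[
N(s,t)=\int_{X_{s,t}}|\sigma|^{2/m}.
\]
In Section \ref{sec:max} we prove that for small $t$, the function $N(\,\cdot\,,t)$ obeys the maximum principle on the disc $|s|\leq\delta$, up to a factor which tends to $1$ as $\delta\rightarrow 0$. Here we use the construction of Viehweg and Zuo \cite{VZ1,VZ2}, which realizes $\sigma^{1/m}$ as a section of a Hodge bundle. Their work relies on the negativity of the kernel of the Higgs field \cite{Zuo}. We use instead a section which lies only approximately in this kernel. Weighted sums of iterated Kodaira--Spencer maps, of a similar kind, are used to prove hyperbolicity of moduli spaces in \cite{TY,DLSZ}.

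In Section \ref{sec:proof} we pass to the limit $t\rightarrow 0$. By a computation of Boucksom and Jonsson \cite{BJ}, the function $N$ divided by a suitable power of $|\log|t||$ converges to a sum of positive masses, indexed by cells of the dual complex. If Theorem \ref{theo:main} failed, there would be an additional cell at $s=0$. Koll\'ar's linking theorem lets us choose $\sigma$ so that this cell carries additional mass, which contradicts the maximum principle. Theorem \ref{theo:arcs} and Corollary \ref{cor:mu} are deduced in Section \ref{sec:applications}. Section \ref{sec:scope} explains the limits of these results.

\section{Preliminaries on dlt models}\label{sec:prelim}

\subsection{Strata of dlt pairs}

We follow the conventions of \cite{Kol}. A \emph{stratum} of a dlt pair $(V,\Lambda)$ is an irreducible component of an intersection of one or more components of $\lfloor\Lambda\rfloor$. The strata are exactly the lc centers. They are normal, distinct components of the same intersection are disjoint, and the pair is snc at the generic point of each stratum. By adjunction, a stratum $Q$ is itself a dlt pair, whose strata are the strata of $(V,\Lambda)$ properly contained in $Q$. For $m$ sufficiently divisible, a section $\tau$ of $m(K_V+\Lambda)$ restricts to a rational $m$-canonical form $\Res_Q\tau$ on $Q$. See \cite[\S 4.2]{Kol} for these facts. We denote the dual complex of $\lfloor\Lambda\rfloor$ by $\cD(\lfloor\Lambda\rfloor)$. We need two further results.

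\begin{lema}[{Linking, \cite[Theorem 4.40]{Kol}}]\label{lem:link}
Let $(V,\Lambda)$ be dlt, and let $q\colon V\to T$ be a projective morphism with connected fibers such that $K_V+\Lambda\sim_{\Q,q}0$. Fix a point $y\in T$, not necessarily closed. Among the strata whose image contains $y$, all the minimal ones have the same dimension and the same image.
\end{lema}

\begin{lema}[{\cite[Proposition 34]{dFKX}}]\label{lem:qdlt}
A local lc pair of dimension $d$, whose boundary contains $d$ distinct $\Q$-Cartier prime divisors with coefficient one, is the quotient of an snc pair with $d$ reduced boundary components by a finite abelian group preserving each component.
\end{lema}

\subsection{Good dlt models and the essential skeleton}

\begin{definition}\label{def:model}
In Setting \ref{set:main}, a \emph{good dlt model} is a projective morphism $h\colon Z\to B$ from a normal $\Q$-factorial variety, with a birational map $X\dashrightarrow Z$ over $B$, satisfying the following conditions. We keep the letter $\Delta$ for its strict transform, and let $E$ be the reduced divisor $\{t=0\}\subseteq Z$.
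\begin{enumerate}
\item Over $B^\circ$, the pair $(Z,\Delta)$ is a minimal model of $(X,\Delta)$.
\item The pair $(Z,\Delta+E)$ is dlt, and $K_Z+\Delta+E$ is semiample over $B$.
\end{enumerate}
\end{definition}

Such a model exists if the fibers of $(X,\Delta)$ have good minimal models. Indeed, extend $f$ to a projective morphism $\bar X\to B$ with $(\bar X,\Delta+\bar E)$ snc, where $\bar E$ is the reduced divisor $\{t=0\}$. For small rational $\epsilon>0$ the pair $(\bar X,\Delta+\bar E-\epsilon\ddiv t)$ is klt. By \cite{BCHM} and \cite[Corollary 2.9, Theorem 2.12]{HX}, a minimal model program with scaling for this pair ends with a good minimal model over $B$. Since $\ddiv t\sim 0$, it is also a program for the dlt pair $(\bar X,\Delta+\bar E)$.

Put $F=\ddiv(s)$ on $Z$ and $F_X=\ddiv(s)$ on $X$. Shrinking $B$, we can assume that $F_X$ is irreducible. The map $X\dashrightarrow Z\setminus E$ extracts no divisors, so it maps $F_X$ birationally to $F\setminus E$. It does not decrease discrepancies, and $(X,\Delta+F_X)$ is plt. Hence
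\begin{equation}\label{eq:plt}
(Z,\Delta+F)\ \mbox{ is plt away from } E.
\end{equation}

Let $X_\gamma$ be a smooth projective variety over $\C(\!(t)\!)$. A nonzero pluricanonical form $\omega$ on $X_\gamma$ defines a weight function on the Berkovich space of $X_\gamma$. The \emph{essential skeleton} $\Sk(X_\gamma)$ is the union, over all $\omega$, of the loci where this function is minimal \cite{MN}. The next lemma is a variant of \cite[Theorem 3.3.3]{NX}, see also \cite{KNX}.

\begin{lema}\label{lem:Sk}
Assume that $\Delta=0$ and that $(Z,E+F)$ is dlt. Let $\gamma$ be the arc $\{s=0\}$. Then $X_\gamma$ and the generic fiber of $F$ have the same pluricanonical forms in sufficiently divisible degrees, and $\Sk(X_\gamma)=\cD(E|_F)$. The integral affine structure of this complex is determined by the multiplicities of $t$ along the components of $E|_F$.
\end{lema}
\begin{proof}
A pluricanonical form on the smooth variety $X_\gamma$ is regular on every normal birational model. Conversely, on a common resolution over $B^\circ$, the pullback of $K_X+F_X$ minus the pullback of $K_Z+F$ is effective and does not contain the strict transform of $F$. Restricting to the latter proves the first claim.

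View $\omega$ as a rational section of $m(K_F+E|_F)$. Up to an additive constant, its weight at a valuation $v$ with $v(t)=1$ is $mA(v)+v(\ddiv\omega)$, where $A\geq 0$ is the log discrepancy of $(F,E|_F)$. Let $c$ be the largest number with $\ddiv\omega\geq c\ddiv t$. The weight is at least $mA(v)+c$, and it equals $c$ at some component of $E|_F$. So it is minimal only where $A=0$, that is, on $\cD(E|_F)$. Conversely, by semiampleness, for each stratum there is a regular section which does not vanish identically on it. Its weight is minimal on the corresponding cell. The last claim follows from the description of the cells by monomial valuations.
\end{proof}

\subsection{Fiber integrals}

An $m$-canonical form $\tau=\phi\cdot(dz_1\wedge\dots\wedge dz_d)^m$ defines the measure $|\tau|^{2/m}=|\phi|^{2/m}\prod_i|dz_i|^2$. The following computation is due to Boucksom and Jonsson \cite[\S 3, \S 8]{BJ}. We recall it because we need uniformity in a parameter.

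\begin{lema}\label{lem:integral}
Let $(V,\Lambda)$ be a dlt pair, projective and flat over a disc with coordinate $u$. Let $\tau$ be a section of $m(K_V+\Lambda)$, and let $k\geq 0$. Assume that every stratum on which $\tau$ does not vanish identically lies in $\{u=0\}$ and has codimension at most $k+1$. Then
\begin{equation}\label{eq:integral}
\lim_{u\rightarrow 0}\ |\log|u||^{-k}\int_{V_u}\left|\frac{\tau}{(du/u)^m}\right|^{2/m}=\sum_Q c_Q\int_Q|\Res_Q\tau|^{2/m}<\infty,
\end{equation}
where $Q$ runs over the strata of codimension $k+1$ on which $\tau$ does not vanish identically. The constant $c_Q>0$ depends only on the multiplicities of $u$ along the components of $\lfloor\Lambda\rfloor$ containing $Q$. It equals $1$ if $k=0$ and the multiplicity is one. In a family admitting a simultaneous log resolution as in the proof, the convergence is locally uniform.
\end{lema}
\begin{proof}
Take a log resolution of $\Lambda+\ddiv\tau+\ddiv u$ which is an isomorphism at the generic point of every stratum on which $\tau\not\equiv 0$. Using a partition of unity, we can work in a polydisc $|z_i|<1$ where
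\[
u=\prod_i z_i^{b_i},\qquad |\tau|^{2/m}=\psi\cdot\prod_i|z_i|^{2a_i}\left|\frac{dz_i}{z_i}\right|^2 ,
\]
with $\psi$ continuous and compactly supported. We have $a_i\geq 0$. The components of intersections of divisors with $a_i=0$ are the strict transforms of the strata on which $\tau\not\equiv 0$. If all $a_i$ are positive, the fiber integral is bounded by a constant times a positive power of $|u|$.

Otherwise, say that $a_i=0$ exactly for $i=0,\dots,p$. Then $p\leq k$ and $b_0,\dots,b_p>0$. The measure on the fiber is $b_0^{-2}\psi\prod_{i\geq 1}|z_i|^{2a_i}|dz_i/z_i|^2$. Fix nonzero values of $z_i$ for $i>p$, and put $x_i=-\log|z_i|$. The point $(x_0,\dots,x_p)$ ranges over the simplex
\[
\sum_{i\leq p}b_ix_i=|\log|u||-\sum_{i>p}b_ix_i,\qquad x_i\geq 0 .
\]
Its volume is bounded by, and asymptotic to, a constant multiple of $|\log|u||^p$. Outside a part of relative volume $o(1)$, the coordinates $z_0,\dots,z_p$ tend to $0$. The measure in the remaining variables is finite, since $a_i>0$ for $i>p$. Dominated convergence gives \eqref{eq:integral}. In a family only $\psi$ varies, and it does so continuously.
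\end{proof}

\section{A maximum principle}\label{sec:max}

We work in Setting \ref{set:main}. Fix $m\geq 1$ such that $m\Delta$ is integral, and a nonzero algebraic section $\sigma$ of $m(K_{X/B^\circ}+\Delta)$. Since $\Delta$ is relatively snc with coefficients less than one, the function $N(s,t)=\int_{X_{s,t}}|\sigma|^{2/m}$ is finite and continuous on $B^\circ$. We use $(s,t)$ as analytic coordinates near $o$.

\begin{prop}\label{prop:max}
There is a constant $C$ with the following property. For every sufficiently small $\delta>0$ there is an $\eta>0$ such that for $|s|\leq\delta$ and $0<|t|<\eta$ we have
\[
N(s,t)\leq\Big(1+\frac{C}{|\log\delta|}\Big)\cdot\max_{|s'|=\delta}N(s',t).
\]
\end{prop}

\subsection{The Hodge bundle of a cyclic cover}

Let $\Gamma$ be the support of $\Delta$, and put $L=\Omega^n_{X/B^\circ}(\log\Gamma)$. As a section of $L^m$, the form $\sigma$ vanishes along $\Gamma$. Resolving a component of the associated cyclic cover, we get a smooth variety $Y$, a projective, generically finite morphism $\pi\colon Y\to X$ of some degree $d$, and a section $\rho$ of $\pi^*L$ with $\rho^m=\pi^*\sigma$. Choose a curve $T\subseteq B^\circ$ outside of which $g=f\circ\pi$ is smooth and $\pi$ has degree $d$ on every fiber.

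Over $B^\circ\setminus T$, the local system $R^ng_*\C$ underlies a polarized variation of Hodge structure. Let $\cH=\bigoplus_q\cH^{n-q,q}$ be its Hodge bundle, with the Hodge metric. Let $\theta\colon\cH^{n-q,q}\to\cH^{n-q-1,q+1}$ be the Higgs field, evaluated on $\partial/\partial s$.

The pullback of a logarithmic form has at most simple poles, and $\rho$ vanishes along $\pi^{-1}(\Gamma)$. Hence $\rho$ defines a holomorphic $n$-form on each smooth fiber of $g$, that is, a section $\alpha$ of $\cH^{n,0}$. Normalizing the metric, we have
\begin{equation}\label{eq:alpha}
\|\alpha\|^2=d\cdot N .
\end{equation}
The Higgs field may have poles along $T$. The next lemma says that they disappear on the iterates of $\alpha$. It is the comparison of Viehweg and Zuo \cite{VZ1,VZ2}, and it is the step where smoothness of $f$ is essential.

\begin{lema}\label{lem:VZ}
Let $P\subseteq B^\circ$ be a component of a curve $\{t=\mathrm{const}\}$, not contained in $T$, and let $z$ be a coordinate on $P$ centered at a point of $P\cap T$. Then there is a $c$ such that $\|\theta^q\alpha\|=O(|\log|z||^c)$ for all $q\geq 0$.
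\end{lema}
\begin{proof}
We restrict $X$ to $P$, and replace $Y$ by a resolution of the closure of $g^{-1}(P\setminus T)$ such that $G=g^{-1}(T)$ is snc. For the same reason as above, multiplication by $\rho$ gives maps
\[
\pi^*\big(L^{-1}\otimes\Omega^p_X(\log\Gamma)\big)\to\Omega^p_Y\subseteq\Omega^p_Y(\log G).
\]
They send the pullback of the exact sequence of vector bundles
\[
0\to f^*\Omega^1_P\otimes\Omega^{p-1}_{X/P}(\log\Gamma)\to\Omega^p_X(\log\Gamma)\to\Omega^p_{X/P}(\log\Gamma)\to 0,
\]
tensored with $L^{-1}$, to the exact sequence
\[
0\to g^*\Omega^1_P(\log T)\otimes\Omega^{p-1}_{Y/P}(\log G)\to\Omega^p_Y(\log G)\to\Omega^p_{Y/P}(\log G)\to 0 .
\]
Thus we get maps
\[
R^qf_*\big(L^{-1}\otimes\Omega^{n-q}_{X/P}(\log\Gamma)\big)\to R^qg_*\Omega^{n-q}_{Y/P}(\log G)
\]
which commute with the connecting homomorphisms, and for $q=0$ send $1$ to $\alpha$. On the right, the connecting homomorphism is the Higgs field. On the left, it takes values in $\Omega^1_P$, with no pole along $T$. So it can be evaluated on $\partial/\partial s$ and iterated. It follows that $\theta^q\alpha$ is a regular section of $R^qg_*\Omega^{n-q}_{Y/P}(\log G)$.

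By \cite{Ste}, these sheaves are the graded pieces of the Hodge filtration on the canonical extension whose residues have eigenvalues in $[0,1)$. By the norm estimates of \cite[\S 6]{Sch}, their sections grow at most like a power of $|\log|z||$.
\end{proof}

\subsection{An approximate kernel of the Higgs field}

\begin{proof}[Proof of Proposition \ref{prop:max}]
Put $R=\delta\cdot|\log\delta|^{1/2}$, and consider the holomorphic section
\[
\beta=\sum_{q=0}^nR^q\,\theta^q\alpha
\]
of $\cH$. Its summands are orthogonal, and $\theta^{n+1}=0$. Therefore
\[
\|\alpha\|\leq\|\beta\|\quad\mbox{and}\quad\|\theta\beta\|^2=R^{-2}\big(\|\beta\|^2-\|\alpha\|^2\big)\leq R^{-2}\|\beta\|^2 .
\]
Wherever $\beta\neq 0$, Griffiths' curvature formula \cite[\S 7]{Sch} gives
\[
\frac{\partial^2}{\partial s\,\partial\bar s}\log\|\beta\|^2\geq\frac{\|\theta^*\beta\|^2-\|\theta\beta\|^2}{\|\beta\|^2}\geq-R^{-2}.
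\]
Hence for fixed $t$, the function $\Phi=\log\|\beta\|^2+R^{-2}|s|^2$ is subharmonic in $s$ away from $T$.

The closure of $T$ meets $\{t=0\}$ in a finite set. So for every small $\delta$ there is an $\eta>0$ such that $T$ is disjoint from the region $\delta^2\leq|s|\leq\delta^{1/2}$, $0<|t|<\eta$. Fix such a $t$. The disc $|s|\leq\delta$ meets $T$ in finitely many points $s_j$. By Lemma \ref{lem:VZ}, for every $\epsilon>0$ the function $\Phi+\epsilon\sum_j\log|s-s_j|$ tends to $-\infty$ at these points, so it is subharmonic on the whole disc. Applying the maximum principle and letting $\epsilon\rightarrow 0$, we get for $s\neq s_j$
\begin{equation}\label{eq:max}
\|\alpha(s,t)\|^2\leq e^{\delta^2/R^2}\cdot\max_{|s'|=\delta}\|\beta(s',t)\|^2 .
\end{equation}

It remains to compare $\beta$ with $\alpha$ on the circle $|s|=\delta$. In the coordinate $\log s$, each point of this circle is the center of a disc of radius $\frac12|\log\delta|$ on which the variation of Hodge structure is defined. The Schwarz lemma for period maps \cite[Corollary 3.17]{Sch} bounds the Higgs field by the Poincar\'e metric of this disc, up to a constant depending only on the Hodge numbers. So on the circle, the operator norm of $\theta$ is $O\big(1/(\delta|\log\delta|)\big)$, uniformly in $t$. Thus $R^2\|\theta\|^2=O(1/|\log\delta|)$, and
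\[
\|\beta\|^2\leq\big(1+O(1/|\log\delta|)\big)\cdot\|\alpha\|^2\quad\mbox{for }|s|=\delta .
\]
Since $\delta^2/R^2=1/|\log\delta|$, the result follows from \eqref{eq:max}, \eqref{eq:alpha} and continuity of $N$.
\end{proof}

\section{Simultaneous dlt models}\label{sec:proof}

In this section we prove Theorem \ref{theo:main}. Fix a good dlt model $h\colon Z\to B$. Let $m$ be sufficiently divisible, and let $\tau$ be a nonzero section of $m(K_Z+\Delta+E)$. Since $(Z,\Delta)$ is a minimal model of $(X,\Delta)$ over $B^\circ$, the form
\[
\sigma=\frac{\tau}{(ds\wedge dt/t)^m}
\]
is a section of $m(K_{X/B^\circ}+\Delta)$. We denote its fiber integral by $N_\tau$. The fibers of $X$ and $Z$ are birational outside a curve in $B^\circ$, and over all but finitely many points of $\{s=0\}$. Hence for small $t\neq 0$, we can compute $N_\tau$ on $Z$ or on its birational models, both at $s=0$ and on any fixed small circle $|s|=\delta$.

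\subsection{Log canonicity}

\begin{lema}\label{lem:lc}
The pair $(Z,\Delta+E+F)$ is lc near $h^{-1}(o)$.
\end{lema}
\begin{proof}
Fix $x\in h^{-1}(o)$, and choose $\tau$ not vanishing at $x$. By generic smoothness, a log resolution of $Z$ is simultaneous over a small punctured disc in the $s$-line. Fix a small $\delta>0$. Lemma \ref{lem:integral} with $k=n$ gives $N_\tau=O(|\log|t||^n)$, uniformly for $|s|=\delta$. By Proposition \ref{prop:max}, the same bound holds for $|s|\leq\delta$. Integrating over the preimage of a small bidisc, we get for every $\epsilon>0$
\[
\int|s|^{2\epsilon-2}\,|t|^{2\epsilon}\,|\tau|^{2/m}=\int N_\tau(s,t)\,|st|^{2\epsilon-2}\,|ds|^2|dt|^2<\infty .
\]
This means that the pair $(Z,\Delta+E+F-\epsilon\ddiv(st))$ has positive log discrepancies near $x$. Now let $\epsilon\rightarrow 0$.
\end{proof}

We shrink $B$ so that this pair is lc, and every stratum of $E$ meets $h^{-1}(o)$. An lc center of $(Z,\Delta+E)$ cannot be contained in the Cartier divisor $F$. Hence every stratum of $E$ dominates $\{t=0\}$.

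\begin{lema}\label{lem:snc}
Let $W$ be a stratum of $E$, and let $V$ be an irreducible component of $W\cap F$. At the generic point of $V$, the pair $(Z,\Delta+E+F)$ is snc, and its boundary consists of $F$ and of the components of $E$ containing $W$.
\end{lema}
\begin{proof}
Say that $W$ has codimension $j$. Then $V$ has codimension $j+1$, and lies in $j$ components of $E$ and in a component of $F$. By Lemma \ref{lem:qdlt}, \'etale locally at the generic point of $V$, our pair is the quotient of $\mathbb{A}^{j+1}$ with its coordinate hyperplanes by a finite diagonal group. We can assume that this group contains no reflections. Since $F$ is reduced and Cartier, the group acts trivially on the coordinate defining $F$. So it fixes pointwise the axis lying over $W$. But $Z$ is smooth at the generic point of $W$, hence the group is trivial.
\end{proof}

\subsection{Old and new strata}\label{sec:new}

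Let $p\colon(Z',\Theta)\to(Z,\Delta+E+F)$ be a crepant dlt modification which is an isomorphism over the snc locus. It is obtained by running a minimal model program over $Z$ on a log resolution with the same property, see \cite[Theorems 1.34, 10.45]{Kol}. Let $F'$ be the strict transform of $F$.

We call a stratum of $(Z',\Theta)$ \emph{old} if its image meets the snc locus, and \emph{new} otherwise. The old strata are the strict transforms of $F$, of the strata $W$ of $E$, and of the varieties $V$ from Lemma \ref{lem:snc}. Theorem \ref{theo:main}\ref{item:dlt} says that there are no new strata. Assume the contrary.

Let $C$ be the image of a new stratum. Our pair is dlt away from $F$, and plt away from $E$ by \eqref{eq:plt}. So $C\subseteq E\cap F$. Apply Lemma \ref{lem:link} to $p$ and to the generic point of $C$. One of the minimal strata over this point has image $C$, hence all of them do. One of them lies in $F'$, so $F'$ contains a new stratum. Any stratum contained in a new one is new. Thus we can fix
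\[
\mbox{a new stratum } Q_0\subsetneq F' \mbox{ which contains no other stratum.}
\]
We write its codimension in $Z'$ as $k+2$, where $k\geq 0$.

\begin{lema}\label{lem:tau}
For some $m$ there is a section $\tau$ of $m(K_Z+\Delta+E)$ such that the following hold.
\begin{enumerate}
\item\label{item:nonzero} The pullback of $\tau$ does not vanish identically on $Q_0$.
\item\label{item:deep} It vanishes on every stratum of $(Z',\Theta)$ of codimension greater than $k+2$.
\item\label{item:deepW} The section $\tau$ vanishes on every stratum of $E$ of codimension greater than $k+1$.
\item\label{item:inW} Let $W$ be a stratum of $E$ of codimension $k+1$, and let $W'\subseteq Z'$ be its strict transform. Then the pullback of $\tau$ vanishes on every new stratum contained in $W'$.
\end{enumerate}
\end{lema}
\begin{proof}
Let $Z\to Z^{\can}$ be the morphism over $B$ with connected fibers defined by the semiample divisor $K_Z+\Delta+E$. Fix a closed point $y\in Z^{\can}$ in the image of $Q_0$. Since $F\sim 0$, Lemma \ref{lem:link} applies to $Z'\to Z^{\can}$. It shows that $y$ is not in the image of any stratum of codimension greater than $k+2$.

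Let $W$ be a stratum of $E$ of codimension greater than $k+1$. The point $y$ lies over $o$. So if $y$ were in the image of $W$, it would be in the image of a component of $W\cap F$. By Lemma \ref{lem:snc}, this component gives a stratum of codimension greater than $k+2$, which we have just excluded.

The divisor $K_Z+\Delta+E$ is the pullback of an ample $\Q$-divisor on $Z^{\can}$. A large multiple of the latter has a section which vanishes on all the above images, but not at $y$. This gives $\tau$ satisfying \ref{item:nonzero}--\ref{item:deepW}.

For \ref{item:inW}, let $Q\subseteq W'$ be a new stratum. Its image $p(Q)$ is properly contained in a component $V$ of $W\cap F$. The strict transform of $V$ is a stratum of codimension $k+2$. By Lemma \ref{lem:link}, applied to $p$ and the generic point of $p(Q)$, it contains a stratum with image $p(Q)$. The latter has codimension greater than $k+2$, so $\tau$ vanishes on $p(Q)$ by \ref{item:deep}.
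\end{proof}

\subsection{A new stratum carries additional mass}

\begin{proof}[Proof of Theorem \ref{theo:main}]
\ref{item:dlt} We keep the notation and the assumption of Section \ref{sec:new}, and take $\tau$ as in Lemma \ref{lem:tau}. The form $\tau'=\tau/s^m$ is a section of $m(K_{Z'}+\Theta)$, whose zero divisor is the pullback of the zero divisor of $\tau$. For a stratum $Q\subseteq F'$ of codimension $k+2$ in $Z'$, put
\[
I(Q)=\int_Q|\Res_Q\tau'|^{2/m}.
\]
Below, $W$ runs over the strata of $E$ of codimension $k+1$, and $V$ runs over the components of $W\cap F$, identified with their strict transforms. We apply Lemma \ref{lem:integral} three times.

First, we apply it to the slices of $Z$ over small $s\neq 0$, with $u=t$. This is possible by Lemma \ref{lem:tau}\ref{item:deepW}. We get that, uniformly on each small circle $|s|=\delta$,
\[
M(s)\coloneqq\lim_{t\rightarrow 0}\frac{N_\tau(s,t)}{|\log|t||^k}=\sum_Wc_W\int_{W_s}\left|\frac{\Res_W\tau'}{(ds/s)^m}\right|^{2/m}.
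\]

Second, we apply it to each $W'$, with $u=s$ and with $0$ in place of $k$. By Lemma \ref{lem:tau}\ref{item:deep}--\ref{item:inW}, the form $\tau'$ vanishes on every stratum properly contained in $W'$, except possibly on the divisors $V$. By Lemma \ref{lem:snc}, the function $s$ has multiplicity one along each $V$. Therefore
\begin{equation}\label{eq:old}
\lim_{s\rightarrow 0}M(s)=\sum_Wc_W\sum_{V\subseteq W}I(V)<\infty .
\end{equation}

Third, we apply it to $F'$, with $u=t$. This is possible by \eqref{eq:plt} and Lemma \ref{lem:tau}\ref{item:deep}. The resulting sum includes the strata $V$ and the stratum $Q_0$. By Lemma \ref{lem:snc}, each $V$ lies in exactly one $W$, and the multiplicities of $t$ defining $c_V$ and $c_W$ agree. Therefore
\begin{equation}\label{eq:new}
M(0)\coloneqq\lim_{t\rightarrow 0}\frac{N_\tau(0,t)}{|\log|t||^k}\geq\sum_Wc_W\sum_{V\subseteq W}I(V)+c_{Q_0}I(Q_0).
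\end{equation}

By Lemma \ref{lem:tau}\ref{item:nonzero} we have $I(Q_0)>0$, so \eqref{eq:old} and \eqref{eq:new} give $M(0)>\lim_{s\rightarrow 0}M(s)$. On the other hand, dividing the inequality of Proposition \ref{prop:max} by $|\log|t||^k$ and letting $t\rightarrow 0$, we get
\[
M(0)\leq\Big(1+\frac{C}{|\log\delta|}\Big)\max_{|s|=\delta}M(s).
\]
As $\delta\rightarrow 0$, this gives $M(0)\leq\lim_{s\rightarrow 0}M(s)$, a contradiction. So $(Z,\Delta+E+F)$ is dlt. The remaining assertions follow by adjunction and Lemma \ref{lem:snc}.

\ref{item:complex} We have seen that every stratum $W$ of $E$ dominates the curve $\{t=0\}$. By \ref{item:dlt}, the strata of $E|_F$ are the connected components of the intersections $W\cap F$. The same description holds for the nearby slices. The variety $W$ is normal, and its fiber $W\cap F$ is generically reduced. So the finite part of the Stein factorization of $W\to\{t=0\}$ is \'etale over $o$. Hence specialization is a bijection between the connected components of $W\cap\{s=c\}$ and those of $W\cap F$, compatible with inclusions of strata. It preserves the multiplicities of $t$ by Lemma \ref{lem:snc}.
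\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Arcs of the same type}

\begin{proof}[Proof of Theorem \ref{theo:arcs}]
By a \emph{family of arcs} we mean a morphism $B\to S$ sending $\{t\neq 0\}$ to $U$, where $B$ is an \'etale neighborhood of $C\times\{0\}$ in $C\times\mathbb{A}^1_t$, for a smooth connected curve $C$. We first check that $\gamma$ and $\gamma'$ are joined by a chain of such families.

Near a point of the given stratum, choose \'etale coordinates $x_1,\dots,x_d$ with $D=\{x_1\cdots x_r=0\}$, and let $w_1,\dots,w_r$ be the contact orders. If $\gamma(0)=\gamma'(0)$, consider the linear interpolation $(1-c)\gamma+c\gamma'$ in these coordinates. Its contact orders are $w_i$ for all but finitely many $c\in\C$. We remove these values, and lift the interpolation to $S$ on an \'etale neighborhood. To move the point $\gamma(0)$, we keep $x_i=t^{w_i}$ for $i\leq r$, and let the other coordinates follow a smooth curve mapping to the stratum. This gives the required chain.

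It remains to show that the invariants in question are locally constant along $C$. Near any point of $C$, the pullback of $X$ is as in Setting \ref{set:main}, with $\Delta=0$, and it has a good dlt model. Part \ref{item:Sk} now follows from Theorem \ref{theo:main} and Lemma \ref{lem:Sk}.

For \ref{item:stable}, note that the stable limit is unchanged by a base change $t\mapsto t^e$. By semistable reduction \cite{KKMS} at the generic point of $C$, after such a base change we can choose the model $Z$ so that $t$ has multiplicity one along all components of $E$ dominating $C$. By Theorem \ref{theo:main} there are no other components, and each slice $F$ is a dlt model with reduced central fiber. By Lemma \ref{lem:Sk}, the relative canonical model of $F$ is the stable extension of the canonical model of $X_\gamma$. The components of its central fiber are the birational images of those components $V$ of $E|_F$ for which $(K_Z+E)^n\cdot V>0$, and this number is their canonical volume. By Theorem \ref{theo:main}\ref{item:complex} the varieties $V$ move in flat families, so these numbers are locally constant.
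\end{proof}

\subsection{Families with constant Milnor number}

\begin{proof}[Proof of Corollary \ref{cor:mu}]
Let $s$ be a coordinate at a point of $C$, and let $\mu$ be the Milnor number. Fix $d\gg 0$, and add to all $\phi_s$ one general linear combination of the monomials of degrees $\mu+2,\dots,d$. By finite determinacy, this does not change the analytic types of the germs. By Bertini's theorem, the projective closure of $\{\phi_0=0\}$ is now smooth away from the origin.

Let $\cX\subseteq\mathbb{P}^{n+1}\times B$ be the family of projective closures of the hypersurfaces $\{\phi_s=t\}$, where $B$ is a neighborhood of $o=(0,0)$ in $C\times\mathbb{A}^1$. Its affine part is an open subset of $\C^{n+1}\times C$. Since $\mu$ is constant, the origin is the only critical point of $\phi_s$ in a fixed ball, for all small $s$. Thus after shrinking $B$, the morphism $\cX\to B$ is smooth away from the curve $\Sigma=\{0\}\times C$, which lies over $\{t=0\}$.

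Take a log resolution of $(\cX,\ddiv t)$ which is an isomorphism away from $\Sigma$. Run a minimal model program over $\cX$, with boundary the reduced preimage of $\{t=0\}$. It terminates by \cite{BCHM}, because subtracting $\epsilon\ddiv t$ makes the pair klt. We get a $\Q$-factorial dlt pair $(Z,E)$ with $K_Z+E$ nef over $\cX$.

Let $H$ be the hyperplane class. By the bound on the length of extremal rays, $K_Z+E+(2n+4)H$ is nef over $B$. Let $\Delta$ be one half of a general hypersurface of degree $4n+10$ in $\mathbb{P}^{n+1}$. After shrinking $B$, its support misses $\Sigma$ and is smooth over $B$. The divisor $K_Z+\Delta+E$ is nef and big over $B$, hence semiample by the basepoint-free theorem. So $Z$ is a good dlt model.

By Theorem \ref{theo:main}, the slices of $Z$ give dlt modifications of the germs $\phi_s$, with the same strata and multiplicities. The discrepancies agree as well, since they are obtained by restricting the relative canonical divisor $K_{Z/\cX}$ to the slices.
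\end{proof}

\section{Scope of the results}\label{sec:scope}

Smoothness of the fibers over $B^\circ$ cannot be relaxed even to ordinary double points.

\begin{example}
Let $P$ define a quintic surface in $\mathbb{P}^3$ whose only singularity is an ordinary triple point, and let $P'$, $P''$ be general quintic forms. Consider the family $P+sP'+tP''=0$. Near $o$, all its other fibers have at most nodes. For small $s\neq 0$, the slice has smooth central fiber, so its essential skeleton is a point. For $s=0$, the slice is smooth and forms an lc pair with its central fiber. Blowing up the triple point gives a good dlt model with two components meeting along a cubic curve. So the essential skeleton jumps to a segment.
\end{example}

Theorem \ref{theo:main} controls the lc centers of the slices. It does not assert that their remaining klt singularities are equisingular. In particular, Corollary \ref{cor:mu} does not produce a simultaneous embedded resolution, and we make no claim about that stronger form of the problem.

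\end{document}
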